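\documentclass[a4paper,12pt]{article}
\usepackage[body={165mm,225mm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}
\def\Z{\mathbb Z}
\def\OP{\overline{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conn}{conn}

\title{A Linear Time Solution for the 2-Face Colorable Gauss Code Problem
in Every Closed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gauss code is a cyclic word in which each of $n$ letters appears twice. A
lacet for it on a closed surface $S$ is a closed curve in $S$ whose crossings
are met in the order given by the word. Lins, Oliveira-Lima and Silva decided
by linear algebra whether a 2-face colorable lacet exists when $S$ is the
sphere, the projective plane or the Klein bottle, and left the other surfaces
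open. We solve the problem for every closed surface in time $O(2^g n)$, where
$g=2-\chi(S)$. We also remove the colorability hypothesis: the time is again
$O(2^g n)$ if $S$ is orientable, and $2^{O(g)}n^{O(1)}$ if it is not. When $S$
is part of the input all these problems are NP-complete. Under the Exponential
Time Hypothesis none of them can be solved in time $2^{o(g)}n^{O(1)}$.

\begin{description}
\item[Keywords:] Gauss codes, lacets, framed $4$-regular graphs, face
colorability, fixed-parameter algorithms, NP-completeness
\item[Mathematical Subject Classification:] primary 05C10; secondary 05C85, 68Q17
\end{description}
\end{abstract}

\section{Introduction}

Let $\OP$ be a {\em Gauss code}, that is, a cyclic word containing each of $n$
letters exactly twice. Let $S$ be a closed connected surface. Its
{\em connectivity}, or Euler genus, is $\xi(S)=2-\chi(S)$. A {\em lacet} for
$\OP$ on $S$ is a closed curve in $S$ whose only multiple points are $n$
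transverse double points, met in the order $\OP$. It is {\em $2$-colorable} if
the regions of its complement can be colored black and white so that every arc
of the curve has one color on each side. It is {\em cellular} if these regions
are discs. We write $\conn(\OP)$ and $\conn_2(\OP)$ for the least connectivity
of a surface carrying a lacet and a $2$-colorable lacet, respectively. Lacets
attaining these minima are cellular.

On the sphere every lacet is $2$-colorable. The codes that occur there were
characterized in \cite{LM,Ros}, among other places, and are recognized in
linear time in \cite{RT}. The $2$-colorable problem on the projective plane is
solved in \cite{LRS}. Crapo and Rosenstiehl \cite{CR} gave conditions for the
torus and the Klein bottle, without an efficient way of testing them. Lins,
Oliveira-Lima and Silva \cite{LOS03,LOS08} reduced the case of the Klein bottle
to $O(n^2)$ linear equations over $\Z_2$. For the torus and all further
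surfaces they obtained a quadratic system expressing $\conn_2(\OP)\le g$, and
asked whether it can be solved efficiently. Manturov \cite{Man} recast the
problem as the minimization of a sum of two ranks. Algorithms of quadratic
running time for the projective plane and the Klein bottle appear in
\cite{Man,FM}. We know of no earlier polynomial algorithm for $2$-colorable
lacets on any other surface, and of no hardness result.

Here we give one algorithm for all surfaces, with running time $O(2^gn)$ where
$g=\xi(S)$. We also show that deciding $\conn_2(\OP)\le g$ is NP-complete.
Thus the quadratic system of \cite{LOS03} can be decided in linear time for
each fixed $g$, and cannot be decided in polynomial time in general unless
$\mathrm{P}=\mathrm{NP}$.

The same paper proposes the problem without colorability. For this version one
can make the crossings rigid and appeal to general algorithms for embedding
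graphs, which are linear for a fixed surface \cite{Moh}. A singly exponential
dependence on the genus is announced in the conference paper \cite{KMR}. These
algorithms do not control colorability, and we do not use them. We obtain
direct proofs of the bound $O(2^gn)$ for orientable surfaces and of the bound
$2^{O(g)}n^{O(1)}$ for the others.

Section 2 sets up the combinatorial model and gives an example. Section 3
states the results. Section 4 turns the problem into one about ranks, and
Section 5 solves that problem. Section 6 treats non-orientable surfaces without
colorability, Section 7 proves the lower bounds, and Section 8 lists what
remains open.

\section{The combinatorial tools and an example}

A {\em framed graph} $G=(V,E)$ is a connected $4$-regular graph, with loops and
multiple edges allowed, in which the half-edges at each vertex are divided into
two pairs of {\em opposite} half-edges. Put $n=|V|$. A {\em realization} of $G$
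in $S$ is an embedding in which opposite half-edges are never consecutive
around their vertex. By always leaving a vertex along the half-edge opposite to
the one of arrival, we divide $E$ into closed {\em curves}. Gauss codes
correspond to framed graphs with one curve, and lacets to their realizations.

A {\em corner} is a pair of non-opposite half-edges at a vertex. A
{\em smoothing} is a pair of disjoint corners at a vertex. Each vertex has two
smoothings. We name them $0$ and $1$, and give each corner the name of its
smoothing. A {\em state} $s\in\Z_2^V$ chooses a smoothing at every vertex. It
divides $E$ into closed trails, its {\em circuits}, whose number is denoted by
$|s|$. A {\em tour} is a state with one circuit. Changing a state at a vertex
where two different circuits meet merges them. Doing this along a spanning tree
of the graph of circuits produces a tour in linear time.

A vector $t\in\Z_2^E$ defines a {\em thickening} of $G$. Replace each vertex by
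a disc, with opposite half-edges in opposite positions. Replace each edge $e$
by a band whose sides join corners with equal names if $t_e=0$, and with
different names if $t_e=1$. The boundary circles are the {\em faces} of $t$,
and $f(t)$ is their number. Capping them with discs gives a closed surface
$S_t$ of connectivity
$$\xi(t)=n+2-f(t).$$
We identify sets with their vectors, so $t+T$ arises from $t$ by twisting the
bands in $T\subseteq E$. For $\gamma\in\Z_2^V$, the {\em cut} $\delta\gamma$
has value $\gamma_u+\gamma_v$ on an edge $uv$.

We say that $t$ {\em fits} in $S$ if $S$ is homeomorphic to $S_t$ with some
handles and crosscaps added, possibly none. Explicitly, this means that
$\xi(t)\le\xi(S)$, that $t$ is orientable if $S$ is, and that $\xi(t)<\xi(S)$
if $t$ is orientable and $S$ is not. The following facts are standard.

\begin{proposition}\label{p:basic}
$(a)$ $G$ has a realization in $S$ if and only if some thickening fits in $S$.

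$(b)$ $G$ has a $2$-colorable realization in $S$ if and only if some thickening
$\delta\gamma$ fits in $S$. The black and white faces of $\delta\gamma$ are the
circuits of the complementary states $\gamma$ and $\gamma+\mathbf 1$.

$(c)$ An orientable thickening $t^\circ$ can be found in linear time. A
thickening $t$ is orientable if and only if $t+t^\circ$ is a cut.
\end{proposition}

\begin{proof}
A regular neighborhood of a realization is a thickening $t$, and $S$ is
recovered by gluing compact surfaces to its faces. The Euler characteristic is
largest precisely when all of these are discs, and then $S=S_t$. So $t$ fits in
$S$. Conversely, handles and crosscaps can be added inside a single capping
disc, which preserves any coloring.

In a $2$-coloring the black corners at $v$ form a smoothing $\gamma_v$. The
band $e=uv$ respects the colors exactly when $t_e=\gamma_u+\gamma_v$. This
gives $(b)$. For $(c)$, orient the vertex discs arbitrarily and attach all
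bands coherently. Twisting a set of bands preserves orientability exactly when
the set meets every cycle evenly, that is, when it is a cut.
\end{proof}

As an example take $\OP=1212$, with consecutive edges $a,b,c,d$ starting at
vertex $1$. The smoothings are $\{ac,bd\}$ and $\{ab,cd\}$ at vertex $1$, and
$\{ac,bd\}$ and $\{ad,bc\}$ at vertex $2$. The state using $\{ac,bd\}$ twice
has two circuits and its complement has one. This gives a $2$-colorable lacet
on the projective plane. By $(c)$, all thickenings $\delta\gamma$ are then
non-orientable, so $\OP$ has no $2$-colorable lacet on an orientable surface.
It does have a lacet on the torus, since $\xi(t^\circ)$ is even and at most
$3$.

\section{Statement of the Main Results}

All algorithms are deterministic and run on a random access machine with words
of logarithmic length. All implied constants are absolute. A lacet is output as
a thickening that fits in the surface.

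\begin{proposition}[Main Lemma]\label{p:lemma}
Suppose we are given a framed graph with $n$ vertices, a thickening $t$, an
integer $g\ge0$, and prescribed values for some coordinates of
$\gamma\in\Z_2^V$. In time $O(2^gn)$ we can find $\gamma$ with these values and
with $\xi(t+\delta\gamma)\le g$, or determine that there is none.
\end{proposition}

\begin{proposition}[Main Theorem]\label{p:main}
Let $\OP$ be a Gauss code with $n$ letters and let $S$ be a closed surface of
connectivity $g$.
\begin{itemize}
\item[$(a)$] In time $O(2^gn)$ we can find a $2$-colorable lacet for $\OP$ on
$S$, or determine that there is none. Moreover, all cellular $2$-colorable
lacets for $\OP$ on surfaces of connectivity at most $g$ can be listed with
delay $O(2^gn^2)$.
\item[$(b)$] If $S$ is orientable, then in time $O(2^gn)$ we can find a lacet
for $\OP$ on $S$, not necessarily $2$-colorable, or determine that there is
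none.
\item[$(c)$] If $S$ is non-orientable, the task in $(b)$ can be done in time
$2^{O(g)}n^{O(1)}$.
\end{itemize}
\end{proposition}

One may also insist on a cellular lacet, even if $S$ is larger than necessary.

\begin{proposition}[Cellular lacets]\label{p:cell}
The existence of a cellular $2$-colorable lacet for $\OP$ on $S$ can be decided
in time $2^{O(g)}n\log n$ if $S$ is orientable, and in time $O(4^gn^{g+1})$ for
every $S$.
\end{proposition}

The Exponential Time Hypothesis (ETH) asserts that, for some $\epsilon>0$,
3-SAT with $N$ variables cannot be solved in time $O(2^{\epsilon N})$.

\begin{proposition}[Hardness Theorem]\label{p:hard}
Given a Gauss code $\OP$ with $n$ letters and an even number $g$, it is NP-hard
to distinguish between the following cases:
\begin{itemize}
\item[$(i)$] $\OP$ has a $2$-colorable lacet on the orientable surface of
connectivity $g$;
\item[$(ii)$] $\OP$ has no lacet on any surface of connectivity at most $g+1$.
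\end{itemize}
Under ETH they cannot be distinguished in time $2^{o(g)}n^{O(1)}$, nor in time
$2^{o(n)}$.
\end{proposition}

In case $(i)$ we may add a crosscap to the surface. Also, a thickening serves
as a certificate of existence. Hence the existence of a lacet is NP-complete
for orientable surfaces and for non-orientable surfaces, with or without
colorability, and the ETH bounds hold in all four cases.

\section{Tours and a double cover}

Let $C$ be a tour of a framed graph $K$. For a set $X$ of vertices, let $C^X$
be the state that differs from $C$ exactly on $X$. Write the vertices around a
circle in the order in which $C$ visits them, and join the two occurrences of
each vertex by a chord. Define a symmetric matrix $A$ over $\Z_2$ as follows.
For $x\ne y$, put $A_{xy}=1$ if and only if their chords cross. Put $A_{xx}=1$
if and only if the two half-edges by which $C$ enters $x$ are not opposite. Let
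$A[X]$ be the principal submatrix on $X$. We need the circuit--nullity formula.

\begin{proposition}[\cite{CL,Sob,Tra}]\label{p:null}
$|C^X|=1+|X|-\rank A[X]$. In particular, $C^X$ is a tour if and only if $A[X]$
is nonsingular.
\end{proposition}

To {\em erase} a vertex is to remove it and join its half-edges as $C$ does.
This deletes one chord, and one row and column of $A$. We allow all vertices to
be erased.

A {\em choice problem} consists of $K$, $C$ and a partition of the vertices
into {\em groups} of size one or two. In a group of size two, $\bar x$ denotes
the partner of $x$. A {\em selection} is a set $\Delta$ containing exactly one
vertex from each group. Its {\em rank} is that of $A[\Delta]$. If there are $m$
groups, then
\begin{equation}\label{e:rank}
\rank A[\Delta]=m+1-|C^\Delta|.
\end{equation}
For $t=0$ the next proposition is a form of Manturov's rank formula \cite{Man}.

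\begin{proposition}\label{p:cover}
From the data of the Main Lemma we can construct in linear time a number
$c\in\{0,1,2\}$ and at most two choice problems, each with at most $2n$
vertices, with the following property. The vectors $\gamma$ having the
prescribed values correspond bijectively to the selections of these problems,
and $\xi(t+\delta\gamma)$ is $c$ plus the rank of the corresponding selection.
\end{proposition}

\begin{proof}
Let $K$ be the double cover of $G$ with vertex set $V\times\Z_2$, in which an
edge $e=uv$ lifts to edges joining $(u,i)$ to $(v,i+t_e)$. It inherits opposite
pairs and names of smoothings from $G$, but it may be disconnected.

Let $s_\gamma$ be the state of $K$ that uses smoothing $i+\gamma_v$ at $(v,i)$.
Each corner of $G$ has exactly one lift in $s_\gamma$: a corner named $j$ at
$u$ is lifted to $(u,j+\gamma_u)$. From there the lift of $e=uv$ leads to a
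corner named $j+\gamma_u+t_e+\gamma_v$. This is the rule for tracing the faces
of $t+\delta\gamma$. Therefore
$$\xi(t+\delta\gamma)=n+2-|s_\gamma|.$$

Lift a tour of $G$ to a state $C$ of $K$, which has one or two circuits. Take
the pairs $\{(v,0),(v,1)\}$ as groups. On each group $C$ uses equal names and
$s_\gamma$ uses different names. Thus $s_\gamma=C^\Delta$ for a selection
$\Delta$, and $\gamma\mapsto\Delta$ is a bijection. There are three cases, and
in each of them the value of $c$ follows from (\ref{e:rank}).

If $C$ has one circuit, we already have a choice problem, with $c=1$.

If $K$ is disconnected, sever one edge in each of its two components and rejoin
the four ends so as to connect them. Every state loses exactly one circuit. So
$C$ becomes a tour, and $c=0$.

Otherwise $C$ has two circuits, and they meet at a vertex over some $v$. The
involution of the cover interchanges the circuits, so they meet at both
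vertices over $v$. For either of these vertices $z$, the state $C^{\{z\}}$ is a
tour. Use this tour and erase the group over $v$. The selections
$\Delta\ni z$ correspond to the selections $\Delta\setminus\{z\}$ of the
resulting problem, which has $n-1$ groups. Thus $c=2$.

Finally, a prescribed coordinate forbids one member of a group, and we erase
that member. In the third case, a prescribed value at $v$ discards one of the
two problems.
\end{proof}

\section{Searches and the proof of the Main Lemma}

The existence of a selection of rank zero is an instance of 2-SAT. We run on it
the propagation method of Even, Itai and Shamir \cite{EIS}. When propagation
fails, we change the tour along a path leading to the failure, much as one
augments in matroid intersection. This lowers the ranks of all the selections
concerned. The plan of paying for each branching by a rise in a lower bound
comes from algorithms for Almost 2-SAT and related problems \cite{RS,IWY}.

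Fix a choice problem. A {\em search} from a vertex $x_0$ builds a list $R$,
initially empty, and marks some vertices. To {\em take} a vertex $x$ means the
following. If $A_{xx}=1$, the search {\em fails at $x$}. Otherwise we append
$x$ to $R$, mark every unmarked $z$ whose chord crosses that of $x$, and put
$\pi(z)=x$ for each such $z$. A group is {\em open} if it is disjoint from $R$.
The search first takes $x_0$ and then repeats this step:
\begin{quote}
If no open group has a marked member, the search {\em succeeds}. Otherwise
choose such a group. If all its members are marked, the search {\em fails at
that group}. If not, take its unmarked member.
\end{quote}
A vertex is unmarked when it is taken, so the chords of taken vertices do not
cross one another. For a marked vertex $z$, the vertex $\pi(z)$ is the earliest
member of $R$ whose chord crosses that of $z$.

\begin{proposition}\label{p:success}
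If a search succeeds, then erasing the groups that meet $R$ does not change the
minimum rank of a selection. A selection $\Delta'$ of the smaller problem gives
the selection $\Delta'\cup R$, of the same rank.
\end{proposition}

\begin{proof}
We have $A[R]=0$, and no vertex of $\Delta'$ is marked. So the rows of
$A[\Delta'\cup R]$ indexed by $R$ vanish. Conversely, restricting a selection
to the open groups cannot increase its rank.
\end{proof}

\begin{proposition}\label{p:failure}
Suppose that a search from $x_0$ fails. In linear time we can construct either
one smaller choice problem, in which case put $j=1$, or at most two smaller
choice problems, in which case put $j=2$, with the following property. Their
selections correspond bijectively to the original selections containing $x_0$,
and each has rank exactly $j$ less than the original.
\end{proposition}

\begin{proof}
Every taken vertex $x\ne x_0$ has a marked partner $\bar x$, and $\pi(\bar x)$
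was taken before $x$. Thus every taken vertex is the end of a chain
$x_0,x_1,\ldots,x_r$, with $r\ge0$, in which $x_{i-1}=\pi(\bar x_i)$. By the
description of $\pi$,
\begin{equation}\label{e:tri}
A_{x_{i-1}\bar x_i}=1,\qquad A_{x_\ell\bar x_i}=0\quad(\ell<i-1).
\end{equation}

If the search fails at a vertex, use the chain ending at that vertex and put
$J=\{x_0\}$. If it fails at a group, then for each member $z$ of the group use
the chain ending at $\pi(z)$ and put $J=\{x_0,z\}$. Every selection containing
$x_0$ contains exactly one of these sets $J$. For each of them let
$$X=J\cup\{x_1,\bar x_1,\ldots,x_r,\bar x_r\}.$$
Order $X$ as $(x_0,\ldots,x_{r-1};\,x_r;\,\bar x_1,\ldots,\bar x_r)$ in the
first case and as $(x_0,\ldots,x_r;\,\bar x_1,\ldots,\bar x_r,z)$ in the
second. Then $A[X]$ has the form
$$\begin{pmatrix}0&0&B\\0&1&*\\B^T&*&*\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}0&B\\B^T&*\end{pmatrix},$$
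respectively. The square matrix $B$ is triangular with unit diagonal, by
(\ref{e:tri}) and, in the second case, by $x_r=\pi(z)$. So $A[X]$ is
nonsingular and $C'=C^X$ is a tour.

Form the new problem by using the tour $C'$ and erasing the groups that meet
$J$. Since $X\setminus J$ is a union of groups of size two,
$\Delta\mapsto\Delta+X$ maps the old selections containing $J$ bijectively onto
the new selections. We have $C^\Delta=(C')^{\Delta+X}$, and the number of
groups has dropped by $|J|$. By (\ref{e:rank}), so has the rank.
\end{proof}

To obtain linear time we must run searches without writing down $A$.

\begin{proposition}\label{p:data}
Consider a diagram of chords with $N$ ends, all chords being initially active.
Allow two operations on an active chord $x$. The first deactivates $x$. The
second, called processing $x$, deactivates $x$ and also lists and deactivates
all active chords crossing $x$. Any sequence of operations can be performed
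online in total time $O(N)$.
\end{proposition}

\begin{proof}
Number the ends along the circle and divide them into $M=O(N/\log N)$
consecutive blocks of size at most $\lceil\log_2N\rceil$. The {\em mate} of an
end is the other end of its chord. For each block store the bit vector of its
active ends and, for each $r$, the bit vector of its $r$ ends with the smallest
mates. A set with no more elements than the word length supports insertion, and
counting the elements below a given number, in constant time \cite{PT}. Store
the mates of each block in this way. The preparation takes time $O(N)$.

For a chord $x$ with ends $i<j$ and any block, we can now compute in constant
time the bit vector of the active ends $p$ in the block such that exactly one
of $p$ and its mate lies between $i$ and $j$. So we can {\em probe} the block:
we list and deactivate the active chords that cross $x$ and have an end in it.
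This takes constant time, plus constant time for each chord listed.

Regard the blocks as the vertices of a convex polygon. Each chord determines a
vertex, a side or a diagonal. We number the diagonals that occur in advance, by
radix sorting, and draw a diagonal when a chord determining it is first
processed. Processed chords do not cross. So fewer than $M$ diagonals are
drawn, and they divide the polygon into cells.

To process $x$, probe the blocks containing its ends. If $x$ determines a
diagonal not yet drawn, draw it. This takes time $O(\log M)$ if the diagonals
at each vertex are kept in a balanced tree. The diagonal splits a cell in two.
Walk around the two parts simultaneously to find the one with fewer vertices,
and probe all its vertices.

For correctness, let $y$ be an active chord that crosses $x$ and has no end in
a block containing an end of $x$. Then $x$ and $y$ determine diagonals that
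cross in their interiors. The diagonal of $y$ crosses no diagonal drawn
earlier, for otherwise $y$ would be inactive. Hence the diagonal of $x$ is new,
and the two lie in the same old cell. So $y$ has an end in each part of that
cell, and it is found.

Give a cell with $p$ vertices the size $p-2$. Sizes add up when a cell is
split, so the sizes of the smaller parts sum to $O(M\log M)=O(N)$. The
remaining work is also $O(N)$.
\end{proof}

\begin{proof}[Proof of the Main Lemma (Proposition \ref{p:lemma})]
By Proposition \ref{p:cover} it suffices to find a selection of rank at most
$k=g-c$ in a choice problem, or to show that none exists. Problems with $k<0$
are discarded.

If there are no groups, return the empty selection. Otherwise pick a group and
search from each of its members. If a search succeeds, erase the groups meeting
$R$ and continue within the same call. If all fail, apply Proposition
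\ref{p:failure} to each member, and make recursive calls on the new problems
with $k-j$ in place of $k$. This is correct by Propositions \ref{p:success} and
\ref{p:failure}, which also convert a selection back in linear time.

The maximum number $a_k$ of calls satisfies $a_k=0$ for $k<0$ and
$$a_k\le 1+2\max\{a_{k-1},\,2a_{k-2}\}.$$
Hence $a_k\le2^{k+1}-1$ for $k\ge0$.

It remains to perform one call in time $O(n)$. Use Proposition \ref{p:data},
the active chords being those not yet erased, marked or placed in $R$, and keep
newly marked vertices in a queue. Maintain two copies of all the data. Run the
two searches from a group on different copies, alternating their machine steps.
When one succeeds, stop the other, undo its changes to memory, and repeat the
successful search on its copy. This costs a constant times the successful
search. Apart from undone work, each copy undergoes the successful searches and
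at most one failed search. That is one sequence of operations in the sense of
Proposition \ref{p:data}, so it costs $O(n)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, parts $(a)$ and $(b)$]
By Proposition \ref{p:basic}$(c)$, the thickenings $\delta\gamma$ are all
orientable or all non-orientable, and we can tell which in linear time. If they
are non-orientable and $S$ is orientable, there is no $2$-colorable lacet.
Otherwise apply the Main Lemma with $t=0$. Use the bound $g-1$ if they are
orientable and $S$ is not, and the bound $g$ in the other cases.

To list all $\gamma$ with $\xi(\delta\gamma)\le g$, fix the coordinates one at
a time, and enter a branch only if the Main Lemma finds a solution in it.
Fixing the first coordinate to be $0$ avoids listing both colorings of a lacet.
For $(b)$, apply the Main Lemma with $t=t^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cell}]
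First check that $S$ and the thickenings $\delta\gamma$ agree in orientability.
We then need a selection of rank exactly $k=g-c$. A symmetric matrix of rank
$k$ has a nonsingular principal submatrix of order $k$. So we try each of the
at most $(2n)^k$ sets $I$ of $k$ vertices from different groups for which $C^I$
is a tour. For each, we erase the partners of its members and look for a
selection of rank at most $k$. This gives the second bound.

In the orientable case all the numbers $\xi(\delta\gamma)$ are even. Changing
one coordinate of $\gamma$ changes $s_\gamma$ at two vertices, and so changes
$\xi(\delta\gamma)$ by at most $2$. Hence the value $g$ occurs as soon as there
are values at most $g$ and at least $g$. The Main Lemma tests the first
condition. By \cite{NSS}, in time $2^{O(k)}n\log n$ one can construct
$2^{O(k)}\log n$ vectors of $\Z_2^n$ that show every pattern on every set of
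$k$ coordinates. If the value $g$ occurs, one of these vectors gives a
selection containing a set $I$ as above, and so gives a value at least $g$. It
is therefore enough to test the second condition on these vectors.
\end{proof}

\section{Arbitrary lacets on non-orientable surfaces}

We must now optimize over all thickenings. Put $\omega(t)=\xi(t)+\frac12$ if
$t$ is orientable and $\omega(t)=\xi(t)$ otherwise, and let $\omega(G)$ be the
minimum over $t$. Then $t$ fits in the non-orientable surface of connectivity
$g$ if and only if $\omega(t)\le g$. Also, if $t$ fits in $S_{t'}$, then
$\omega(t)\le\omega(t')$. We show that, after some reductions, a thickening
that is not optimal can be improved by twisting $O(\xi(t))$ bands, and that
these bands can be found.

Fix a thickening $t$ and put $k=\xi(t)$. For a non-empty $T\subseteq E$, a
{\em piece} of $T$ is a component of $G-T$ together with its discs and bands.
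Its {\em legs} are the half-edges of $T$ at its vertices. Their number is even
and positive. A piece is {\em flat} if capping those of its boundary circles
that carry no leg produces a disc.

\begin{proposition}\label{p:replace}
Let $H$ be a flat piece with four legs, or with two legs that do not form one
edge. Obtain $G'$ by replacing $H$ with a single vertex having the same legs in
the same cyclic order, or with an arc, respectively. Then $G$ and $G'$ have
realizations in the same surfaces. Thickenings can be transferred in either
direction in polynomial time without increasing $\omega$.
\end{proposition}

\begin{proof}
A realization of $G'$ gives one of $G$ by inserting the disc containing $H$.
Conversely, if $H$ has two legs, we keep just a path between them.

If $H$ has four legs, place its disc in the sphere and join the legs to a new
vertex $\infty$ outside it. Take a tour of this framed graph. As $H$ is
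connected, the two parts into which $\infty$ divides the tour share a vertex
$x$ of $H$. Erase all other vertices of $H$. This leaves $x$ joined to the four
legs by arcs of the disc that meet only at $x$. So the same smoothings turn $G$
into $G'$, and smoothings can be performed in any realization.

Applying these constructions in the surface of a given thickening yields the
last assertion.
\end{proof}

Call $(G,t)$ {\em reduced} if the following hold:
\begin{itemize}
\item[(R1)] no flat piece has two legs, and every flat piece with four legs has
only one vertex;
\item[(R2)] no loop forms a corner, and no two parallel edges form a corner at
both of their ends.
\end{itemize}
A piece with at most four legs is a piece of a set of at most four edges, so
these conditions can be tested in polynomial time. Edges violating (R2) form a
piece violating (R1) for a suitable thickening. Hence, if $G$ is not realizable
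in the sphere and $(G,t)$ is not reduced, Proposition \ref{p:replace} lowers
the number of vertices.

We also view $E$ as the edge set of the dual graph, whose vertices are the
faces of $t$. Let $U(T)$ be the set of faces incident with edges of $T$. For a
set $W$ of faces, let $T[W]$ be the set of edges of $T$ with both sides in $W$,
and put
$$\varphi_T(W)=|T[W]|-2|W|,\qquad \varphi=\varphi_E.$$
These functions are supermodular. More precisely,
\begin{equation}\label{e:super}
\varphi_T(W\cup W')+\varphi_T(W\cap W')=\varphi_T(W)+\varphi_T(W')+q,
\end{equation}
where $q$ counts the edges of $T$ between $W\setminus W'$ and $W'\setminus W$.
Finally, let $X(T)$ be the set of vertices of $G$ all of whose edges lie in
$T$, and let $d(T)=2|T|-4|X(T)|$. This is the number of half-edges of $T$ at
the other vertices.

\begin{proposition}\label{p:euler}
If $(G,t)$ is reduced and $T\ne\emptyset$, then
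$$|T|-2|U(T)|\le 2k-4-d(T)/6.$$
In particular, $\varphi(W)\le2k$ for every set $W$ of faces.
\end{proposition}

\begin{proof}
Let the $i$-th piece have $d_i$ legs, and let $\chi_i$ be its Euler
characteristic after capping the circles without legs. Then $\chi_i\le1$, with
equality only for flat pieces. The capped circles are the faces outside $U(T)$,
so
$$\sum_i\chi_i=n-(2n-|T|)+(n+2-k-|U(T)|)=2-k+|T|-|U(T)|.$$
Since $\sum_i d_i=2|T|$, we obtain
$$\sum_i(d_i/2-2\chi_i)=2k-4-(|T|-2|U(T)|).$$
A vertex of $X(T)$ is a piece contributing $0$ to this sum. By (R1), every
other piece has $\chi_i\le0$ or $d_i\ge6$, and contributes at least $d_i/6$.
This proves the inequality. For the last assertion take $T=E[W]$, unless this
set is empty, in which case $\varphi(W)\le0$.
\end{proof}

Call $T$ {\em improving} if $\omega(t+T)<\omega(t)$.

\begin{proposition}\label{p:minimal}
Let $T$ be an improving set that is minimal under inclusion, and let $U=U(T)$.
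Then $|T|\ge2|U|-2$. Moreover, there is a set $U_0\subseteq U$ of one or two
faces such that $\varphi(W)<\varphi(U)$ whenever $U_0\subseteq W\subsetneq U$.
\end{proposition}

\begin{proof}
For any $T'\subseteq E$ put $h(T')=f(t+T')-f(t)$. The set $T'$ is improving
exactly when either $h(T')>0$, or $h(T')=0$, $t$ is orientable and $T'$ is not
a cut of $G$.

Twisting a set of bands affects only the faces incident with it. So $h$ is
additive over the components of $T$ in the dual graph. Suppose there were
several components. None is improving, so each has $h\le0$. As $h(T)\ge0$, each
has $h=0$ and $t$ is orientable. Then each is a cut, and so is $T$, a
contradiction. Thus $T$ is connected in the dual graph.

For $\emptyset\ne W\subsetneq U$ we claim that
\begin{equation}\label{e:gain}
h(T)-h(T[W])\le\varphi_T(U)-\varphi_T(W).
\end{equation}
Start from $t+T[W]$ and twist the other bands of $T$ one at a time. Begin with
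$|U|-|W|$ edges forming a forest grown out of $W$, each reaching a new face of
$U$. Each of these has exactly one side on a face that is still untouched, so
twisting it merges two faces. Every later twist raises the number of faces by
at most one. The total change is at most $|T|-|T[W]|-2(|U|-|W|)$, as claimed.

The proper subset $T[W]$ is not improving. So (\ref{e:gain}) gives
$\varphi_T(W)\le\varphi_T(U)$, and equality implies that $T[W]$ is a cut and
$T$ is not. Comparing $U$ with a single face gives $|T|-2|U|\ge-2$, which is
also true if $|U|=1$.

Fix $u\in U$. Let $\mathcal L$ consist of the sets $W$ with
$u\in W\subsetneq U$ and $\varphi_T(W)=\varphi_T(U)$. Suppose
$W,W'\in\mathcal L$. By (\ref{e:super}), their union and intersection both have
value $\varphi_T(U)$, and $q=0$. Hence
$$T[W\cup W']=T[W]+T[W']+T[W\cap W']$$
is a cut. Since $T$ is not a cut, $W\cup W'\ne U$. Thus $\mathcal L$ is closed
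under unions, and some $u'\in U$ lies in no member of $\mathcal L$. Put
$U_0=\{u,u'\}$. For $U_0\subseteq W\subsetneq U$ we get
$\varphi(U)-\varphi(W)\ge\varphi_T(U)-\varphi_T(W)>0$.
\end{proof}

\begin{proposition}\label{p:size}
If $(G,t)$ is reduced and $T$ is a minimal improving set, then
$|U(T)|\le100k$.
\end{proposition}

\begin{proof}
As $t$ can be improved, $k\ge1$. So we may assume $n\ge3$. Write $X=X(T)$ and
$d=d(T)$. Propositions \ref{p:euler} and \ref{p:minimal} give $d\le12k$. Let
$H$ be the subgraph of $G$ induced by $X$. At most $d$ edges leave $X$, so
$|E(H)|\ge2|X|-d/2$.

Let $Q_t$ be the mod $2$ intersection form of the thickening $t$, defined on
the cycle space of $G$. Its rank is $\xi(t)$. Twisting a band adds one crossing
between two curves that run through it. Hence
$$Q_{t+T}(a,b)=Q_t(a,b)+|a\cap b\cap T|\pmod 2.$$
Since $E(H)\subseteq T$ and $\xi(t+T)\le k$, the standard dot product has rank
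at most $2k$ on the cycle space $Z$ of $H$. On $Z$ and on the cut space
$Z^\perp$ of $H$ it has the same radical, namely $Z\cap Z^\perp$. Therefore its
rank on $Z^\perp$ is at most
$$2k+\dim Z^\perp-\dim Z\le 2k+2|X|-|E(H)|\le8k.$$
This is the rank of the Gram matrix of the cuts of single vertices, which is
the Laplacian $L$ of $H$ modulo $2$.

A matrix of rank $r$ with at most $p$ nonzero entries in each column has at
most $pr$ nonzero rows, as one sees from a basis of columns. For $L$ we may
take $p=4$. Call $x\in X$ {\em plain} if its row in $L$ is zero and none of its
edges leaves $X$. At most $32k+12k=44k$ vertices of $X$ are not plain.

A plain vertex $x$ is joined to each other vertex by an even number of edges.
As $G$ is connected and $n\ge3$, the edges at $x$ form two {\em short cycles},
each a loop or a pair of parallel edges, which have only $x$ in common. Call
$x$ {\em transverse} if each of them uses opposite half-edges at $x$. In that
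case their intersection number is $1$.

The short cycles through plain vertices are edge-disjoint. So each vertex lies
on at most two of them, and each of them meets at most two others. The matrix
of $Q_t$ on these cycles thus has at most $3k$ nonzero rows. Each transverse
vertex lies on two cycles with nonzero rows, and each cycle has at most two
vertices. So there are at most $3k$ transverse vertices.

At any other plain vertex both short cycles form corners. By (R2), neither is a
loop, and the other vertex of each is transverse or not plain. Counting these
cycles shows that there are at most $44k+3k=47k$ such vertices. Altogether
$|X|\le94k$, so $|T|=2|X|+d/2\le194k$. Finally
$|U(T)|\le|T|/2+1\le100k$.
\end{proof}

The enumeration in the next proof is modelled on that of important separators
\cite{Marx}.

\begin{proposition}\label{p:improve}
If $(G,t)$ is reduced, then in time $2^{O(k)}n^{O(1)}$ we can find an improving
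set or determine that $\omega(t)=\omega(G)$.
\end{proposition}

\begin{proof}
We list candidates for the set $U$ of Proposition \ref{p:minimal}, trying all
$O(n^2)$ choices of $U_0$. We branch on pairs $(I,Y)$, which stand for the
guess $I\subseteq U\subseteq Y$. Initially $I=U_0$ and $Y$ is the set of all
faces.

Given $(I,Y)$, let $Y'$ be the smallest maximizer of $\varphi$ among the sets
between $U_0$ and $Y$. It is unique by (\ref{e:super}). It can be found in
polynomial time, since maximizing the number of induced edges minus a linear
function is a minimum cut problem. If the guess is right, then
$$\varphi(U\cap Y')\ge\varphi(U)+\varphi(Y')-\varphi(U\cup Y')\ge\varphi(U),$$
and Proposition \ref{p:minimal} forces $U\subseteq Y'$.

Discard the pair if $I\not\subseteq Y'$ or $|I|>100k$. Otherwise, if $I=Y'$,
output $I$. If $I\ne Y'$, pick $u\in Y'\setminus I$ and branch into
$(I\cup\{u\},Y')$ and $(I,Y'\setminus\{u\})$.

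The first branch enlarges $I$. The second lowers the maximum of $\varphi$,
which is an integer between $\varphi(U_0)\ge-4$ and $2k$. So the depth is
$O(k)$ and there are $2^{O(k)}$ outputs for each $U_0$. By Propositions
\ref{p:minimal} and \ref{p:size}, the outputs include $U(T)$ for every minimal
improving set $T$. For each output $I$ we test all subsets of $E[I]$. By
Proposition \ref{p:euler}, this set has at most $202k$ edges.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part $(c)$]
We use iterative compression \cite{RSV}. Fix a tour of $G$ and number the
vertices $v_1,\ldots,v_n$. Let $G_i$ arise by erasing $v_{i+1},\ldots,v_n$.
Then $\omega(G_i)\le\omega(G)$. We compute optimal thickenings of
$G_1,G_2,\ldots$ in turn, and answer no as soon as $\omega(G_i)>g$. The graph
$G_1$ is handled by inspection, and graphs realizable in the sphere are handled
by the Main Lemma.

An optimal thickening of $G_{i-1}$ gives a thickening of $G_i$ of connectivity
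at most $g+8$: place $v_i$ in a face, and lead each of its at most four edges
over a new handle. Now apply Proposition \ref{p:replace} whenever the current
pair is not reduced, and Proposition \ref{p:improve} whenever it is. Each step
but the last lowers the number of vertices or the value of $\omega$, and raises
neither. So the connectivity stays at most $g+8$, and after $O(n+g)$ steps we
have an optimal thickening of the current graph. Proposition \ref{p:replace}
transfers it back to an optimal thickening of $G_i$.
\end{proof}

\section{Proof of the Hardness Theorem}

We start from the following result of \cite{RKB}. It is NP-complete to decide
whether the vertices of a graph $F$ of maximum degree four can be partitioned
into triangles, and under ETH this cannot be done in time $2^{o(|V(F)|)}$. We
may assume that $|V(F)|$ is divisible by $3$ and that every vertex lies in a
triangle.

We first apply a directed form of a gadget from \cite{GJ}. Keep the vertices of
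$F$ and discard its edges. For each triangle $xyz$ of $F$ add nine new vertices
$u_1,u_2,u_3$, where $u\in\{x,y,z\}$, and the arcs
$$u\to u_1\to u_2\to u,\qquad u_2\to u_3\to u_1,\qquad
x_3\to y_3\to z_3\to x_3.$$
The only directed triangles are $uu_1u_2$, $u_1u_2u_3$ and $x_3y_3z_3$.
Disjoint directed triangles covering the nine new vertices cover all of $x,y,z$
or none of them, and both options are possible. So the digraph has a partition
into directed triangles exactly when $F$ has a partition into triangles.

Take $13$ disjoint copies of this digraph, and join the components by arcs in
the pattern of a tree. Call the result $D$, and let it have $\nu$ vertices and
$\alpha$ arcs. It is weakly connected and has no directed cycle of length less
than $3$. All its in-degrees and out-degrees are positive, $3$ divides $\nu$,
and $3\nu/2\le\alpha=O(|V(F)|)$. If $F$ has a partition into triangles, so does
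$D$. If not, every family of disjoint directed triangles misses at least $13$
vertices of $D$.

We now build a framed graph $G$. For each arc of $D$ take a directed circle
with two disjoint segments, its {\em tail track} and its {\em head track}. Mark
a midpoint on each track. For a vertex $v$ of $D$, the head tracks of the arcs
entering $v$ form the {\em in-zone} of $v$. The tail tracks of the arcs leaving
$v$ form its {\em out-zone}.

To {\em join} two tracks is to identify a point of one with a point of the
other. At the resulting vertex we declare the two incoming half-edges opposite,
and likewise the two outgoing ones. One smoothing {\em keeps} each strand on
its track, and the other {\em exchanges} the strands.

In each zone number the tracks $1,\ldots,p$. Before the midpoints, for
$j=2,\ldots,p$ in this order, join tracks $1$ and $j$ twice in succession.
After the midpoints do the same for $j=p,\ldots,2$. Finally, for each $v$, join
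the first tracks of its two zones at their midpoints. Call this vertex the
{\em center} of $v$. The resulting framed graph $G$ has
$4(2\alpha-2\nu)+\nu=8\alpha-7\nu$ vertices. Put
$$w=2\alpha-\nu/3.$$

\begin{proposition}\label{p:yes}
If $D$ has a partition into directed triangles, then $G$ has an orientable
thickening $\delta\gamma$ with $w$ faces.
\end{proposition}

\begin{proof}
The arcs of the triangles single out one track in each zone. We define a state
$\gamma$. Consider two successive joins between tracks $1$ and $j$. If $j$ is
the chosen track of the zone, let $\gamma$ keep at one and exchange at the
other. Then both $\gamma$ and $\gamma+\mathbf1$ interchange the two strands. If
$j$ is not chosen, let $\gamma$ keep at both. Then both states return the
strands to their tracks. In either state, the strand entering on the chosen
track is led to the center, and the strand leaving the center is led to the
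chosen track. All other strands leave the zone on their own tracks.

Let $\gamma$ keep at all centers. Then $\gamma$ has $\alpha$ circuits, one for
each arc. The state $\gamma+\mathbf1$ has one circuit for each of the
$\alpha-\nu$ arcs outside the triangles. It also has two for each triangle, one
following it forwards and one backwards. The total is
$2\alpha-\nu+2\nu/3=w$.

All circuits are directed. Orient the black faces along the edges and the white
faces against them. Every edge is then traversed in both directions, so the
surface is orientable.
\end{proof}

\begin{proposition}\label{p:no}
If every family of disjoint directed triangles misses at least $13$ vertices of
$D$, then every thickening of $G$ has at most $w-2$ faces.
\end{proposition}

\begin{proof}
Every corner consists of an incoming and an outgoing half-edge. So the faces of
any thickening are directed closed walks in $G$. Together they use each corner
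once and each edge twice. They therefore make $4\alpha$ {\em passages} through
midpoints, centers included. Each face makes at least one passage.

At the center of $v$ exactly one passage goes from the in-zone to the out-zone,
and exactly one goes the other way. Call these two passages {\em transfers},
and call all other passages {\em reversals}. Give weight $1/3$ to each transfer
and $1/2$ to each reversal. The total weight is
$$2\nu/3+(4\alpha-2\nu)/2=w.$$

Between consecutive passages a face runs along the circle of an arc $uv$ of
$D$. It goes either forwards, from the out-zone of $u$ to the in-zone of $v$,
or backwards, from the in-zone of $v$ to the out-zone of $u$. Thus the face
traces a closed walk in $D$, which switches between forward and backward steps
exactly at the reversals.

Suppose that a face has $r$ reversals and $s$ transfers. Then $r$ is even, and
$r=0$ implies $s\ge3$. Call the face {\em triangular} if $r=0$ and $s=3$. Its
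weight is then $1$. Any other face has $r\ge2$ or $s\ge4$, so its weight
satisfies
$$r/2+s/3\ge1+s/12.$$

The triangular faces that run forwards trace directed triangles of $D$. These
are disjoint, because each vertex has only one forward transfer. So at least
$13$ forward transfers lie on faces that are not triangular. The number of
faces is therefore at most $w-13/12$, and $w$ is an integer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hard}]
Put $g=(8\alpha-7\nu)+2-w=6\alpha-20\nu/3+2$, a positive even number. By
Propositions \ref{p:yes} and \ref{p:no}, the graph $G$ satisfies the analogue
of $(i)$ if $F$ has a partition into triangles, and the analogue of $(ii)$
otherwise. It remains to pass to a graph with one curve.

If there are several curves, two different ones cross at some vertex. Let its
half-edges be $1,2,3,4$ in cyclic order. Replace it by a flat piece consisting
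of two vertices and two edges bounding a digon, with legs $1,2$ at one vertex
and $3,4$ at the other. Going straight now leads from $1$ to $4$ and from $2$
to $3$, so the two curves merge. By Proposition \ref{p:replace}, the surfaces
admitting a realization do not change. A $2$-coloring extends, since the digon
borders on two regions of the same color.

There are at most $|V(G)|+1$ curves at the start. So at most $|V(G)|$
replacements produce the graph of a Gauss code $\OP$. Both $g$ and the number
of letters are $O(|V(F)|)$, and all the assertions follow from \cite{RKB}.
\end{proof}

\section{Concluding Remarks}

The algorithms never use the fact that $G$ has a single curve. So they also
compute the least connectivity of a checkerboard embedding of any framed graph,
which is the minimization part of Problem 1 in \cite{Man}.

Three questions remain. We have not obtained a running time linear in $n$ in
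part $(c)$ of the Main Theorem, and the constant in its exponent is large. The
Hardness Theorem shows that under ETH the exponent in $O(2^gn)$ must be linear
in $g$, but it does not show that the base $2$ is optimal. Finally, for
cellular $2$-colorable lacets on a prescribed non-orientable surface that is
larger than necessary, Proposition \ref{p:cell} gives a polynomial whose degree
grows with $g$. We do not know whether this growth can be avoided.

\end{document}
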